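\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\hyp}{\mathbb{H}}
\newcommand{\AdS}{\widetilde{\mathrm{AdS}}}
\newcommand{\PSL}{\mathrm{PSL}(2,\R)}
\newcommand{\RP}{\R\mathrm{P}^1}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\teich}{\mathcal{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\wind}{wind}

\title[A fixed point count for anti-de Sitter spacetimes]{A fixed point count for anti-de Sitter spacetimes with convex boundary}
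\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be a closed surface of genus at least $2$. Prosanov, Schlenker and Smith recently showed that any two metrics of curvature less than $-1$ on $S$ are induced on the boundary by exactly one anti-de Sitter structure on $S\times[-1,1]$ with spacelike, strongly convex boundary. We give a short proof of this theorem. Uniqueness is obtained by comparing two realizations directly: a winding number bounds the number of zeroes of a certain planar map by $2$, whereas a Taylor expansion produces $3$ unless the second fundamental forms agree. The argument uses no infinitesimal rigidity, no continuity method and no elliptic theory. We also include a proof of existence, which is originally due to Tamburelli.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
An \emph{anti-de Sitter spacetime} is, in this paper, an oriented and time-oriented Lorentzian $3$-manifold of constant curvature $-1$. The shape operator of a spacelike surface is $B:=\nabla N$, where $N$ is the future unit normal. We call the surface \emph{future-convex} if $B$ is positive definite, and \emph{past-convex} if $B$ is negative definite. In both cases its curvature $K=-1-\det B$ is less than $-1$.

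Fix a closed oriented surface $S$ of genus $g\geq2$. As in \cite{PSS}, a \emph{marked GHCC spacetime} is a globally hyperbolic anti-de Sitter structure on $S\times[-1,1]$ with smooth spacelike boundary, whose past boundary is future-convex and whose future boundary is past-convex. Our purpose is to give a simple proof of the main theorem of \cite{PSS}.

\begin{theorem}[Prosanov--Schlenker--Smith]\label{thm:main}
Let $h_-$ and $h_+$ be smooth metrics on $S$ of curvature less than $-1$. There exists a marked GHCC spacetime whose past and future boundary metrics are isotopic to $h_-$ and $h_+$ respectively. Any two such spacetimes differ by an isometry preserving the marking.
\end{theorem}
\noindent Uniqueness is proven in Section \ref{s:rigidity}, and existence in Section \ref{s:existence}. The proof also shows that the spacetime varies continuously with $(h_-,h_+)$; see Remark \ref{rk:continuity}.

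Uniqueness is a special case of the following statement, in which no group acts. A \emph{convex disc} is a complete, uniformly convex surface in the universal cover $\AdS$ of anti-de Sitter space, together with its ideal boundary, parametrized by a closed disc $\overline D$ (see Definition \ref{def:disc}).

\begin{theorem}\label{thm:rigidity}
Let $f_-,f_-'$ be future-convex discs and let $f_+,f_+'$ be past-convex discs, with $f_-=f_+$ and $f_-'=f_+'$ on $\partial D$. If $f_\pm$ and $f'_\pm$ induce the same metric on $D$, for each sign, then there is a single isometry $A$ of $\AdS$ such that $f'_\pm=A\circ f_\pm$.
\end{theorem}
\noindent Theorem \ref{thm:rigidity} is proven in Section \ref{s:rigidity}.

\subsection{Context and related work}
Theorem \ref{thm:main} answers \cite[Question 3.5]{BBD}. Existence was established by Tamburelli \cite{Tam}. Before \cite{PSS}, uniqueness was known among Fuchsian spacetimes \cite{LS}, near the Fuchsian locus \cite{PS}, and for certain pairs of constant curvatures \cite{BMS2}. The hyperbolic counterpart is a theorem of Schlenker \cite{Sch}. Dular and Schlenker \cite{DS} have recently simplified its infinitesimal part by an integration by parts, but note that their arguments do not seem to carry over to anti-de Sitter spacetimes.

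The only earlier proof of uniqueness that we know of is that of \cite{PSS}. Its core is infinitesimal rigidity. Asymptotic estimates show that a first order isometric deformation extends to the limit curve, Pogorelov transforms carry it to Euclidean space, and Vekua's theory \cite{Vek} shows that the zeroes of its tangential part have positive index. A continuity method then reduces uniqueness to the case treated in \cite{BMS2}.

We take two ideas from \cite{PSS}: that the contradiction should come from three positive zeroes on a sphere, and that zeroes on the limit curve can be removed using rotations and time translations. We do not need, and do not reprove, their infinitesimal rigidity theorem. The applications to bending laminations and landslides are derived in \cite{PSS} from Theorem \ref{thm:main}, and we leave those derivations as they are.

\subsection{Techniques}
In Euclidean space, nearest point projection onto a convex body is $1$-Lipschitz (the Busemann--Feller lemma). Given two isometric convex surfaces $f$ and $f'$, this suggests counting those $x$ for which one of $f(x)$, $f'(x)$ projects to the other. They are fixed points of local contractions, and so have index $+1$.

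Our Lorentzian substitute for the projection follows the curves orthogonal to the time translates of a convex disc. It yields a map $V:D\to\C$ with three properties. Its zeroes generically have index $+1$ (Lemma \ref{lem:positive}). Their number is a winding number which depends only on the boundary curves (Lemma \ref{lem:count}). Finally, a tangency at which the shape operators differ is a zero of index $3$ (Lemma \ref{lem:three}). The winding numbers for the past and the future sum to $2$, and Theorem \ref{thm:rigidity} follows.

Counting fixed points on the two sides of a Jordan curve is modelled on the work of He and Schramm \cite{HS} on circle domains. The monotonicity of lengths along a convex foliation is well known; see for example \cite{Bel}. Section \ref{s:existence} follows Tamburelli's degree argument, with uniqueness supplying the base case and the maximum principle supplying compactness. A reader content to quote \cite{Tam} may stop after Section \ref{s:rigidity}.

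\section{Preliminaries}

\subsection{The conformal model}
Let $\D\subseteq\C$ be the open unit disc. We work in
\[
\AdS:=\D\times\R,\qquad \langle\cdot,\cdot\rangle:=\frac{4|dz|^2-(1+|z|^2)^2dt^2}{(1-|z|^2)^2},
\]
and refer to \cite{BS} for the following facts. The map
\begin{equation}\label{eq:quadric}
(z,t)\mapsto(w_1,w_2):=\Big(\frac{1+|z|^2}{1-|z|^2}e^{it},\frac{2z}{1-|z|^2}\Big)
\end{equation}
is a locally isometric covering of the quadric $-|w_1|^2+|w_2|^2=-1$ in $\C^2=\R^{2,2}$. The quotient of this quadric by $\pm1$ is $\PSL$. Its ideal boundary consists of the projective classes of rank one matrices, and is identified with $\RP\times\RP$ by taking image and kernel.

The identity component $G$ of the isometry group of $\AdS$ is $6$-dimensional and acts transitively on oriented, time-oriented orthonormal frames. It covers $\PSL\times\PSL$, with kernel the deck group of $\AdS\to\PSL$. It contains the rotations of $\D$ and the time translations $T_s(z,t):=(z,t+s)$.

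Two points of $\overline\D\times\R$ are \emph{causally related} if $|t-t'|\geq d(z,z')$, where $d$ is the distance of the spherical metric $4|dz|^2/(1+|z|^2)^2$. A set is \emph{acausal} if no two distinct points of it are causally related. The action of $G$ extends continuously to $\overline\D\times\R$ and preserves this relation.

\subsection{Convex discs}
Let $\overline D$ be an oriented closed disc with interior $D$.

\begin{definition}\label{def:disc}
A \emph{future-convex disc} is a continuous map $f=(z,t):\overline D\to\overline\D\times\R$ such that
\begin{enumerate}
\item $z$ is an orientation-preserving homeomorphism onto $\overline\D$, and $f(\overline D)$ is acausal;
\item $f|_D$ is a smooth spacelike immersion, its induced metric is complete, and its shape operator satisfies $B\geq c\,\Id$ for some $c>0$.
\end{enumerate}
We call $(z,t)$ a \emph{past-convex disc} if $(z,-t)$ is a future-convex disc.
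\end{definition}
\noindent Both classes are preserved by $G$, since acausal sets project injectively to $\overline\D$.

\subsection{Globally hyperbolic spacetimes}
Using an auxiliary hyperbolic metric, identify the universal cover of $S$ with $D$ and its circle at infinity with $\partial D$. Let $\teich$ be the Teichm\"uller space of $S$. We abbreviate ``globally hyperbolic, maximal and Cauchy compact'' to GHMC. Every GHCC spacetime is the region between two Cauchy surfaces in a GHMC spacetime. We use the standard description of the latter (see \cite{Mes} and \cite{BS}).

\begin{theorem}[Mess]\label{thm:mess}
The holonomy $\rho=(\rho_l,\rho_r)$ defines a bijection from marked GHMC spacetimes with Cauchy surface $S$ to $\teich\times\teich$. The universal cover of such a spacetime embeds in $\AdS$. Each spacelike Cauchy surface lifts to a graph over $\D$ whose closure is an acausal graph over $\overline\D$. All these graphs have the same boundary $\Lambda$, which projects homeomorphically onto
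\[
\{(\xi_l(p),\xi_r(p))\mid p\in\partial D\}\subseteq\RP\times\RP,
\]
where $\xi_l,\xi_r:\partial D\to\RP$ are the boundary homeomorphisms of $\rho_l,\rho_r$.
\end{theorem}

\begin{lemma}\label{lem:extension}
Let $f_\pm:D\to\AdS$ be the $\rho$-equivariant lifts of parametrizations by $S$, compatible with the marking, of the two boundary components of a GHCC spacetime. Then $f_-$ and $f_+$ extend to a future-convex and a past-convex disc which agree on $\partial D$.
\end{lemma}
\begin{proof}
Condition (2) follows from compactness of $S$. By Theorem \ref{thm:mess}, it remains to show that $f:=f_\pm$ extends continuously by $(\xi_l,\xi_r):\partial D\to\Lambda$. Let $x_n\to p\in\partial D$, and suppose that $f(x_n)\to(\xi_l(p'),\xi_r(p'))$ with $p'\neq p$. Viewed in $\PSL$, the maps $f(x_n)$ then converge to the constant $\xi_l(p')$, locally uniformly on $\overline\hyp{}^2\setminus\{\xi_r(p')\}$. Write $x_n=\gamma_ny_n$ with $\gamma_n\in\pi_1(S)$ and $(y_n)$ bounded, and fix $o\in\hyp^2$. Since $f(x_n)=\rho_l(\gamma_n)f(y_n)\rho_r(\gamma_n)^{-1}$, this map sends $\rho_r(\gamma_n)o$, which tends to $\xi_r(p)$, to $\rho_l(\gamma_n)f(y_n)o$, which tends to $\xi_l(p)$. Thus $\xi_l(p)=\xi_l(p')$, a contradiction.
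\end{proof}

\section{Normal curves and the comparison map}\label{s:comparison}
In this section we associate a map $V:D\to\C$ to any two isometric future-convex discs, and we establish its three properties.

\subsection{Normal curves}
Let $f=(z,t)$ be a future-convex disc with induced metric $h$. Decompose the Killing field $\partial_t$ along $f$ as
\[
\partial_t=df(W)+\ell N .
\]
Since $\partial_t$ is future-directed and $\langle\partial_t,\partial_t\rangle\leq-1$, we have $\ell\geq\sqrt{1+|W|^2}$.

\begin{lemma}\label{lem:flow}
The flow $\psi_s$ of $W$ is defined on $D$ for all $s\geq0$, and $|d\psi_s(v)|<|v|$ for all $s>0$ and $v\neq0$. For every $\epsilon>0$, the set $\bigcup_{s\geq\epsilon}\psi_s(D)$ is relatively compact in $D$.
\end{lemma}
\begin{proof}
The Killing equation $\langle\nabla_v\partial_t,df(v)\rangle=0$ gives
\begin{equation}\label{eq:killing}
h(\nabla_vW,v)=-\ell\,h(Bv,v)\leq-c\sqrt{1+|W|^2}\,|v|^2,
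\end{equation}
so the flow strictly contracts. The surface $(D,h)$ is complete, simply connected and negatively curved. Let $r$ be the distance to a base point and let $w:=-h(W,\partial_r)$. Along radial geodesics, \eqref{eq:killing} yields $\partial_rw\geq c\sqrt{1+w^2}$, so that $w\geq\sinh(cr-C)$ for some constant $C\geq0$. Hence $\dot r\leq-\sinh(cr-C)$ along flow lines, which therefore exist for all positive times. Choose $R>C/c$ with $\int_R^\infty dr/\sinh(cr-C)<\epsilon$. Every flow line lies in the ball $\{r\leq R\}$ from time $\epsilon$ onwards.
\end{proof}

The \emph{normal curve} of $f$ at $x\in D$ is
\[
\Psi(x,s):=T_{-s}\big(f(\psi_s(x))\big),\qquad s\geq0 .
\]
Its velocity is $dT_{-s}(df(W)-\partial_t)=-\ell\,dT_{-s}(N)$. It is thus past-directed, timelike, and orthogonal to the translates $T_{-s}f(D)$. Its time coordinate tends to $-\infty$, since $t$ is bounded on $\overline D$. For $\tau\leq t(x)$, we denote by $(Z(x,\tau),\tau)$ its unique point at time $\tau$. The function $Z$ is smooth, and $Z(x,t(x))=z(x)$.

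\subsection{Counting zeroes}
For the rest of this section, $f=(z,t)$ and $f'=(z',t')$ are future-convex discs inducing the same metric $h$. Primes denote objects associated with $f'$. We define the \emph{comparison map} $V:D\to\C$ by
\[
V(x):=Z'(x,m(x))-Z(x,m(x)),\qquad m:=\min(t,t').
\]
In words, we move the later of the two points $f(x)$, $f'(x)$ down its normal curve until it is simultaneous with the other, and we then take their difference. The map $V$ is continuous, and changes sign when $f$ and $f'$ are exchanged.

\begin{lemma}\label{lem:positive}
If $V(x)=0$ and $f(x)\neq f'(x)$, then $V$ is smooth near $x$ and $\det dV_x>0$.
\end{lemma}
\begin{proof}
The hypotheses force $t(x)\neq t'(x)$, and by symmetry we may assume that $t(x)<t'(x)$. Near $x$, the map $V$ is then smooth and
\[
(z+V,t)=\Psi'(\cdot,s(\cdot))
\]
for some smooth function $s>0$. Let $\Pi$ be the orthogonal projection of $T_{f(x)}\AdS$ onto the spacelike plane $(\partial_s\Psi')^\perp$. Differentiating at $x$ and applying $\Pi$, we obtain
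\[
\Pi\circ(dV,0)=\alpha-\beta,\qquad\text{where}\quad\alpha:=\partial_x\Psi',\quad\beta:=\Pi\circ df .
\]
Removing an orthogonal timelike component does not decrease the norm of a vector. Since $f$ and $f'$ both induce $h$, Lemma \ref{lem:flow} therefore gives, for $v\neq0$,
\[
|\alpha(v)|=|d\psi'_s(v)|<|v|\leq|\beta(v)| .
\]
Thus $\lambda\alpha-\beta$ is an isomorphism for all $\lambda\in[0,1]$. It follows that $\alpha-\beta$ has the same orientation as $-\beta$, and hence, the dimension being $2$, as $\beta=\Pi\circ(dz,dt)$. Next, $\Pi\circ(dz,\lambda\,dt)$ is an isomorphism for all $\lambda\in[0,1]$, because $(dz,\lambda\,dt)$ maps onto a spacelike plane. Consequently $\Pi\circ(dV,0)$ and $\Pi\circ(dz,0)$ are isomorphisms with the same orientation. Since $\det dz>0$, the result follows.
\end{proof}

We write $\wind$ for the winding number about $0$ of a map $\partial D\to\C\setminus\{0\}$.

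\begin{lemma}\label{lem:count}
If $f(x)\neq f'(x)$ for all $x\in\overline D$, then the number of zeroes of $V$ is finite and equal to $\wind(e^{-t'}z'-e^{-t}z)$.
\end{lemma}
\begin{proof}
The function $U:=e^{m-t'}z'-e^{m-t}z$ is continuous on $\overline D$. It does not vanish on $\partial D$, where $|z|=|z'|=1$. We claim that, for $x$ near $\partial D$, the segment $[U(x),V(x)]$ does not contain $0$. The claim implies that the zeroes of $V$ form a compact set and that $V$ has winding number $\wind(U)$ along circles close to $\partial D$, so that the result follows from Lemma \ref{lem:positive}.

Suppose that the claim fails along a sequence $x_n\to p\in\partial D$. We pass to subsequences freely, and by symmetry assume that $t(x_n)\leq t'(x_n)$. Then $z(x_n)$ lies on the segment of $\overline\D$ with end-points
\[
e^{t(x_n)-t'(x_n)}z'(x_n)\qquad\text{and}\qquad a_n:=Z'(x_n,t(x_n)).
\]
Being an extreme point of $\overline\D$, the point $z(p)$ is the limit of one of these end-points. It is not the limit of the first, as $U(p)\neq0$. Hence $a_n\to z(p)$. Writing $(a_n,t(x_n))=\Psi'(x_n,s_n)$, we thus have
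\[
T_{-s_n}\big(f'(\psi'_{s_n}(x_n))\big)\longrightarrow f(p).
\]
In particular $\psi'_{s_n}(x_n)$ leaves every compact subset of $D$. By Lemma \ref{lem:flow}, $s_n\to0$, and so $f(p)\in f'(\overline D)$. Moreover, $\Psi'(x_n,s_n)$ is causally related to $f'(x_n)$, so $f(p)$ is causally related to $f'(p)$. Since $f'(\overline D)$ is acausal, $f(p)=f'(p)$, contrary to hypothesis.
\end{proof}

\subsection{The index at a tangency}

\begin{lemma}\label{lem:three}
Suppose that, at some $x_0\in D$,
\[
f=f'=(0,0),\qquad dz=dz',\qquad dt=dt'=0\qquad\text{and}\qquad B\neq B'.
\]
Then $x_0$ is an isolated zero of $V$ of index $3$.
\end{lemma}
\begin{proof}
Use the normal coordinate $x\in\C$ of $h$ about $x_0$ for which $2z=x+O(|x|^2)$. Let $B$ and $B'$ now stand for the shape operators at $x_0$, and set
\[
q:=\langle Bx,x\rangle,\qquad q':=\langle B'x,x\rangle,\qquad\mu:=\min(q,q'),\qquad b:=B'-B .
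\]
By Gauss' equation, $\det B=\det B'$. Thus $B^{-1}B'$ is diagonalizable with positive eigenvalues $\lambda^{\pm1}\neq1$, and
\begin{equation}\label{eq:saddle}
\det b=(\lambda-1)(\lambda^{-1}-1)\det B<0 .
\end{equation}

We first expand $V$. In the quadric \eqref{eq:quadric}, we have $f=(1,0)$, $N=(i,0)$ and $df(x)=(0,x)$ at $x_0$. Along a geodesic with velocity $v$, we have $\ddot f=|v|^2f+\mathrm{II}(v,v)N$, where $\mathrm{II}$ is the second fundamental form. Differentiating once more and applying Taylor's formula gives
\[
w_1=1+\tfrac12(|x|^2+iq)+O(|x|^3),\qquad w_2=x+\tfrac16(|x|^2x+qBx)+O(|x|^4),
\]
and likewise for $f'$. Hence
\[
t=\tfrac12q+O(|x|^3),\qquad t'=\tfrac12q'+O(|x|^3),\qquad z'-z=\tfrac1{12}(q'B'x-qBx)+O(|x|^4).
\]
The normal curves of $f$ satisfy $\partial_\tau Z=E(Z)$, where $E(z)$ is the value of $dz(N)/dt(N)$ at the point of $f(D)$ above $z$. Since $N=(i,Bx)+O(|x|^2)$, we have $E(z)=Bz+O(|z|^2)$. As $t-m=\frac12(q-\mu)+O(|x|^3)$, it follows that
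\[
Z(x,m)=z-\tfrac14(q-\mu)Bx+O(|x|^4),
\]
and likewise for $Z'$. Therefore
\[
12V=P+O(|x|^4),\qquad\text{where}\quad P(x):=(3\mu-2q')B'x-(3\mu-2q)Bx .
\]

We now compare $P$ with $P_0(x):=-x^2\,\overline{bx}$, for $x\neq0$. We have
\[
\langle P,x\rangle=-(q'-q)(2q+2q'-3\mu)\qquad\text{and}\qquad\langle P_0,x\rangle=-(q'-q)|x|^2 .
\]
Where $q\neq q'$, these are non-zero and have the same sign. Where $q=q'$, the non-zero vector $bx$ is orthogonal to $x$, and $P=q\,bx$ while $P_0=|x|^2bx$. The segment $[P,P_0]$ thus never contains $0$. By \eqref{eq:saddle}, $x\mapsto\overline{bx}$ has degree $1$, so $P_0$ and $P$ both have degree $3$ about the origin. Since $P$ is continuous and homogeneous of order $3$, it dominates the error term, and this completes the proof.
\end{proof}

\section{Rigidity}\label{s:rigidity}
It remains to put the discs in general position and to add up the two counts.

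\begin{lemma}\label{lem:generic}
With $f_\pm$ and $f'_\pm$ as in Theorem \ref{thm:rigidity}, there exist $A\in G$ arbitrarily close to the identity such that $Af'_\pm(x)\neq f_\pm(x)$ for both signs and all $x\in\overline D$.
\end{lemma}
\begin{proof}
On $\partial D$, the maps $z$ and $z'$ are circle homeomorphisms, and $t$ and $t'$ are Lipschitz functions of $z$ and $z'$ respectively. The curve $(z/z',t-t'):\partial D\to\mathbb S^1\times\R$ is thus rectifiable, and its image has zero area. For any $(e^{i\theta},s)$ outside this image, the isometry $(z,t)\mapsto(e^{i\theta}z,t+s)$ has the required property on $\partial D$, and by compactness so do all nearby elements of $G$. On the other hand, since $G$ is transitive on $\AdS$, the sets $\{(x,A)\in D\times G\mid Af'_\pm(x)=f_\pm(x)\}$ are $5$-dimensional manifolds. Their projections to $G$ have measure zero, so almost every $A$ has the required property on $D$.
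\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigidity}]
Suppose that the shape operators of $f_-$ and $f'_-$ differ at some point $x_0$. After applying one element of $G$ to $f_\pm$ and another to $f'_\pm$, we may assume that $(f_-,f'_-)$ satisfies the hypotheses of Lemma \ref{lem:three}. Its comparison map then has winding number $3$ along a small circle about $x_0$. Now replace $f'_\pm$ by $Af'_\pm$, with $A$ as in Lemma \ref{lem:generic}. Normal curves depend continuously on $A$, so the winding number along this circle remains $3$ when $A$ is close enough to the identity. By Lemma \ref{lem:positive}, the new comparison map has at least $3$ zeroes. Setting $\zeta:=e^{-t}z$ and $\zeta':=e^{-t'}z'$ on $\partial D$, we obtain from Lemma \ref{lem:count}
\[
\wind(\zeta'-\zeta)\geq3 .
\]

Now apply Lemma \ref{lem:count} to the reflections of $f_+$ and $f'_+$ under $t\mapsto-t$. Since $e^tz=1/\overline\zeta$ on $\partial D$, and since $\wind(\zeta)=\wind(\zeta')=1$,
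\[
0\leq\wind\Big(\frac1{\overline{\zeta'}}-\frac1{\overline\zeta}\Big)=-\wind\Big(\frac{\zeta-\zeta'}{\zeta\zeta'}\Big)=2-\wind(\zeta'-\zeta).
\]
This is a contradiction. Thus $f_-$ and $f'_-$ have the same shape operator and, reversing time, so do $f_+$ and $f'_+$.

By the fundamental theorem of surface theory, $f'_\pm=A_\pm f_\pm$ for some $A_\pm\in G$. The element $A_+^{-1}A_-$ fixes every point of the acausal curve $f_\pm(\partial D)$. Both of its components in $\PSL$ therefore have infinitely many fixed points in $\RP$, and are trivial. It is thus a deck transformation with a fixed point in $\overline\D\times\R$, and so $A_+=A_-$.
\end{proof}

\begin{proof}[Proof of uniqueness in Theorem \ref{thm:main}]
Let $X$ and $X'$ be two such spacetimes, and parametrize their boundaries isometrically by $(S,h_\pm)$, compatibly with the markings. By Lemma \ref{lem:extension}, the lifts $f_\pm$ and $f'_\pm$ satisfy the hypotheses of Theorem \ref{thm:rigidity}, so $f'_\pm=Af_\pm$ for some $A\in G$. An element of $G$ is determined by its restriction to a spacelike surface, so $A$ conjugates the two actions of $\pi_1(S)$. It also maps the region between $f_-(D)$ and $f_+(D)$ onto the region between $f'_-(D)$ and $f'_+(D)$. It therefore descends to an isometry $X\to X'$ preserving the marking.
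\end{proof}

\section{Existence}\label{s:existence}
We now prove existence by a degree argument, as in \cite{Tam}.

\subsection{Embedding data}
Given a metric $h$ on $S$ of curvature $K_h<-1$, let $\mathcal B(h)$ be the set of smooth, positive definite, self-adjoint endomorphism fields $B$ such that $d^\nabla B=0$ and $\det B=-1-K_h$. For $B\in\pm\mathcal B(h)$, the pair $(h,B)$ is the embedding data of a Cauchy surface in a GHMC spacetime. By \cite{KS}, its holonomy $\rho(h,B)\in\teich\times\teich$ is given by the two hyperbolic metrics
\begin{equation}\label{eq:KS}
h\big((\Id\pm JB)\,\cdot\,,(\Id\pm JB)\,\cdot\,\big),
\end{equation}
where $J$ is the complex structure of $h$. We call $(B_-,B_+)\in\mathcal B(h_-)\times\mathcal B(h_+)$ a \emph{solution} for $(h_-,h_+)$ if
\[
\rho(h_-,B_-)=\rho(h_+,-B_+).
\]
Recall that a future-convex Cauchy surface lies in the past of the convex core, and that its lift lies in the future of each of its tangent planes (see \cite{BBZ}). The two surfaces of a solution thus lie in the same GHMC spacetime, on opposite sides of its convex core, and bound the spacetime sought in Theorem \ref{thm:main}. By Section \ref{s:rigidity}, there is at most one solution.

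\subsection{Compactness}
We use the following three results.
\begin{enumerate}
\item[(a)] (Barbot--B\'eguin--Zeghib \cite{BBZ}.) The past and future components of the complement of the convex core are foliated respectively by future-convex and past-convex Cauchy surfaces $S^-_a$ and $S^+_a$ of constant curvature $a\in(-\infty,-1)$, with $a$ increasing towards the core. These surfaces are unique. The third fundamental form of $S_a^-$ is isotopic to the metric of its dual $S^+_{a^*}$, where $a^*:=-a/(1+a)$.
\item[(b)] (Labourie \cite{Lab}, Schoen \cite{Scho}; see also \cite{BMS1}.) For hyperbolic metrics $\sigma,\sigma^*$ on $S$, there is a unique positive, self-adjoint Codazzi field $b$ on $(S,\sigma)$ with $\det b=1$ such that $\sigma(b\cdot,b\cdot)$ is isotopic to $\sigma^*$. It depends continuously on $(\sigma,\sigma^*)$.
\item[(c)] (Properness of the Dirichlet energy; see \cite{Tro}.) For fixed $h$ and $C$, the hyperbolic metrics admitting a $C$-Lipschitz map to $(S,h)$ homotopic to the identity form a relatively compact subset of $\teich$.
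\end{enumerate}

Let $\kappa$ be the function equal to $a$ on $S^\pm_a$. It is a smooth submersion. Indeed, a normal variation $uN$ of $S_a^-$ changes its curvature by
\[
\det B\cdot\big(\tr(B+B^{-1})\,u-\tr(B^{-1}\Hess u)\big).
\]
By the maximum principle this elliptic operator is invertible and the preimage of the constant $1$ is positive, so the assertion follows from the implicit function theorem. The future component is treated in the same way.

\begin{lemma}\label{lem:compact}
Let $(h_{-,n},h_{+,n})$ converge smoothly to a pair of metrics of curvature less than $-1$. Then any sequence of solutions $(B_{-,n},B_{+,n})$ subconverges smoothly to a solution for the limit pair.
\end{lemma}
\begin{proof}
Let $\Sigma_{\pm,n}\subseteq Y_n$ be the corresponding surfaces and GHMC spacetimes. By symmetry, it suffices to bound $B_{-,n}$ in every $C^j$ norm. Choose $a\in(-2,-1)$ so that the curvatures of all the $h_{\pm,n}$ take values in $[a^*,a]$.

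\emph{Holonomy.} Let $\Sigma$ be any future- or past-convex Cauchy surface, with curvature $K$. Comparing its shape operator with that of the tangent leaf at the extrema of $\kappa|_\Sigma$ gives
\begin{equation}\label{eq:trap}
\min K\leq\kappa|_\Sigma\leq\max K .
\end{equation}
Along the orthogonal trajectories of the leaves, the ambient metric takes the form $-\nu^2d\kappa^2+\sigma_\kappa$, and $\sigma_\kappa$ increases with $\kappa$ by convexity. By \eqref{eq:trap}, these trajectories define $1$-Lipschitz maps $S_a^\pm\to\Sigma_{\pm,n}$ and $S_a^+\to S^+_{a^*}$ in $Y_n$. By (c), the classes of $S_a^\pm$ stay in a compact subset of $\teich$. Every closed curve then has bounded geodesic length in $S^+_{a^*}$, whose class therefore also stays in a compact set. By (a), we now control both the first and the third fundamental form of $S_a^-$ up to isotopy. By (b) and \eqref{eq:KS}, the holonomy of $Y_n$ subconverges to that of some GHMC spacetime $(Y,\mathbf g)$.

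\emph{Tangent planes.} Choose $a_1\in(a,-1)$ and let $R\subseteq Y$ be the compact region between $S^-_{a_1^*}$ and $S^-_{a_1}$. By the Ehresmann--Thurston principle \cite{CEG}, a neighbourhood of $R$ carries anti-de Sitter metrics $\mathbf g_n$, converging smoothly to $\mathbf g$, with the holonomy of $Y_n$. For large $n$, the leaves remain spacelike, so $(R,\mathbf g_n)$ is globally hyperbolic and embeds in $Y_n$. Its boundary components are future-convex, with curvature less than $a^*$ and greater than $a$ respectively. By \eqref{eq:trap}, it contains $\Sigma_{-,n}$.

The unit normals of the $\Sigma_{-,n}$ stay in a compact subset of $TR$. Otherwise some vectors $v_n$ tangent to $\Sigma_{-,n}$ subconverge to a future-directed null vector. The geodesic of $Y$ tangent to this vector crosses $S^-_{a_1}$ transversally. For large $n$, so does the $\mathbf g_n$-geodesic tangent to $v_n$, which therefore enters the future of $\Sigma_{-,n}$. This contradicts convexity.

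\emph{Shape operator.} We now drop the subscripts, and write $C$ for constants independent of $n$. Let $\lambda_1,\lambda_2$ be the eigenvalues of $B$, and set $H:=\tr B$, $k:=\det B$ and $L:=\tr(B^{-1}\Hess\,\cdot\,)$. By Codazzi's equation, the components $B_{ijl}$ of $\nabla B$ in an orthonormal eigenframe are totally symmetric, and $\Delta B=\Hess H+K(2B-H\,\Id)$. Taking the Laplacian of $\log\det B=\log k$ therefore gives
\[
LH=\Delta\log k+K\Big(\frac{H^2}k-4\Big)+\sum_{i,j,l}\frac{B_{ijl}^2}{\lambda_i\lambda_j}.
\]
By the Cauchy--Schwarz inequality, $(\nabla_iH)^2\leq H\sum_jB_{ijj}^2/\lambda_j$. Since $H\geq2\sqrt k$, we obtain the classical inequality
\[
L\log H=\frac{LH}H-\sum_i\frac{(\nabla_iH)^2}{\lambda_iH^2}\geq-CH .
\]
Let $\phi:=e^{-M\kappa}$, with $\kappa$ the function of $Y$. As the leaves are future-convex, $\phi$ has positive definite $\mathbf g$-Hessian on $R$ for large $M$, and hence uniformly positive definite $\mathbf g_n$-Hessian for large $n$. The Hessian of $\phi|_\Sigma$ is the ambient Hessian plus $d\phi(N)\,h(B\cdot,\cdot)$. Since $N$ is bounded and $\tr B^{-1}=H/k$, we have $L\phi\geq H/C-C$, upon increasing $C$. At a maximum of $\log H+2C^2\phi$ we thus have $0\geq CH-2C^3$. Since $\phi$ is bounded, $H$ is uniformly bounded on $\Sigma$, and so are $B$ and $B^{-1}$.

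\emph{Derivatives.} Lift $\Sigma$ to a map $f$ into the quadric. On a ball of fixed radius about any point $x_0$, the function $u:=-\langle f,N(x_0)\rangle$ is bounded in $C^2$ and satisfies
\[
\Hess u-u\,\Id=(1-u^2+|\nabla u|^2)^{1/2}B .
\]
Taking determinants gives a uniformly elliptic Monge--Amp\`ere equation for $u$. The Evans--Krylov and Schauder estimates \cite[Chapters 6 and 17]{GT} bound all derivatives of $u$, and hence of $B$.
\end{proof}

\subsection{The degree argument}

\begin{proof}[Proof of existence in Theorem \ref{thm:main}]
For a hyperbolic metric $\sigma$, the metric $e^{2u}\sigma$ has curvature less than $-1$ exactly when $1+\Delta u>e^{2u}$, which is a convex condition on $u$. As the space of hyperbolic metrics is connected, there are smooth paths $(h_{\pm,s})_{s\in[0,1]}$ of metrics of curvature less than $-1$ which end at $h_\pm$ and start at the same metric $h_0$ of constant curvature $-2$. Let
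\[
\mathcal M:=\{(s,B_-,B_+)\mid s\in[0,1],\ B_\pm\in\mathcal B(h_{\pm,s})\}.
\]

The linearized Codazzi operator at $B\in\mathcal B(h)$ is $d^\nabla$, acting on self-adjoint fields $b$ with $\tr(B^{-1}b)=0$. The forms $h(b\cdot,\cdot)$ are the real parts of the smooth quadratic differentials for the conformal structure of $h(B\cdot,\cdot)$, and on these $d^\nabla$ equals $\overline\partial$ up to terms of order zero. A real-linear Cauchy--Riemann operator on a line bundle of degree $e>2g-2$ is onto, with kernel of dimension $2e+2-2g$ \cite[Theorem C.1.10]{MS}. Here $e=4g-4$. By the implicit function theorem in H\"older spaces and elliptic regularity, $\mathcal M$ is a manifold of dimension $12g-11$ with boundary $\{s=0\}\cup\{s=1\}$. Identifying $\teich\times\teich$ with $\R^{12g-12}$, we define the smooth map
\[
F:\mathcal M\to\R^{12g-12},\qquad F(s,B_-,B_+):=\rho(h_{-,s},B_-)-\rho(h_{+,s},-B_+).
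\]
By Lemma \ref{lem:compact}, $F^{-1}(0)$ is compact.

Over $s=0$, the pair $(\Id,\Id)$ is a solution, and hence the only one. It is a non-degenerate zero of $F|_{s=0}$. Indeed, the tangent vectors there are pairs $(b_-,b_+)$ of traceless Codazzi fields. By \eqref{eq:KS}, the variations of the two terms of $F$ are represented by
\[
2(b_-+Jb_-,\ b_--Jb_-)\qquad\text{and}\qquad2(b_+-Jb_+,\ b_++Jb_+).
\]
These are again traceless Codazzi fields, and such fields inject into the tangent space of $\teich$. The two variations thus agree only if $b_-=b_+$ and $Jb_-=-Jb_+$, that is, only if $b_\pm=0$.

Suppose that there is no solution over $s=1$. Let $O$ be a relatively compact open neighbourhood of $F^{-1}(0)$ in $\mathcal M$ disjoint from $\{s=1\}$. For all small $y$, the set $F^{-1}(y)\cap O$ is compact and meets $\{s=0\}$ in exactly one point, at which $F|_{s=0}$ is non-degenerate. Taking $y$ to be a regular value, we obtain a compact $1$-manifold with a single boundary point. This is impossible, and the proof is complete.
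\end{proof}

\begin{remark}\label{rk:continuity}
By uniqueness and Lemma \ref{lem:compact}, the solution $(B_-,B_+)$ depends continuously on $(h_-,h_+)$ in the $C^\infty$ topology. The same then holds for the holonomy, for the suitably normalized embeddings $f_\pm$, and for the spacetime that they bound. The boundary metric map is therefore a homeomorphism, which is the form of Theorem \ref{thm:main} stated in \cite{PSS} in terms of moduli spaces.
\end{remark}

\end{document}
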